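\documentclass{amsart}

\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Proj}{Proj}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\bbA}{\mathbb A}
\newcommand{\cO}{\mathcal O}
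\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\Var}{\mathrm{Var}}

\title[L-equivalence of genus one curves]
{L-equivalence of genus one curves in degrees seven, eight and nine}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14H52, 14E30; Secondary 14F08, 14J28, 14J45}
\keywords{Grothendieck ring of varieties, L-equivalence, genus one curves, extremal contractions, Fano threefolds}

\begin{document}

\begin{abstract}
We show that, in characteristic zero, a genus one curve of index at most
nine is L-equivalent to each of its Fourier--Mukai partners. This answers
a question of Shinder and Zhang in degrees seven, eight and nine. In these
degrees the difference of the two classes is annihilated by the class of
the affine line. We embed the curve in a quintic del Pezzo threefold over
the ground field and recover a partner as the center of the second
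contraction of a Sarkisov link. As an application, we obtain new
$18$-dimensional families of non-isomorphic L-equivalent K3 surfaces.
\end{abstract}

\maketitle

\section{Introduction}

Two smooth projective varieties $X$ and $Y$ over a field $k$ are
\emph{L-equivalent} if
\[
\LL^m([X]-[Y])=0
\]
in the Grothendieck ring $K_0(\Var_k)$ for some $m\geq0$, where
$\LL=[\bbA^1]$. This relation is weaker than equality of classes
\cite{Borisov}, and Kuznetsov and Shinder proposed to compare it with
derived equivalence \cite{KS}. The lowest dimension in which
non-isomorphic varieties can be derived equivalent is one, where the
examples are genus one curves without rational points. This paper concerns
the L-equivalence of such curves.

\subsection{Background}

Derived equivalence does not imply L-equivalence in general. There are
counterexamples among abelian varieties \cite{Efimov} and hyperk\"ahler
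manifolds \cite{Meinsma}. Positive results have come from particular
geometric constructions. These include the Pfaffian--Grassmannian
threefolds \cite{Borisov}, certain K3 surfaces of degrees eight and two
\cite{KS}, and K3 surfaces of degree twelve \cite{HL}.

Let $C$ be a genus one curve over a field of characteristic zero. Its
\emph{index} is the least positive degree of a line bundle on $C$. Write
$J^a(C)=\Pic^a_{C/k}$. The Fourier--Mukai partners of $C$ are the curves
$J^a(C)$ with $a$ prime to the index \cite{AKW}. Shinder and Zhang ask the
following in the introduction of \cite{SZ}.

\begin{question}\label{q:main}
When are $C$ and $J^a(C)$ L-equivalent?
\end{question}

If the index is $1$, $2$, $3$, $4$ or $6$, every partner is isomorphic to
$C$. In index five, $C$ and $J^2(C)$ are dual linear sections of
$\Gr(2,5)$, and their L-equivalence is the main result of \cite{SZ}. Lin
and Shinder relate the same two curves by the quadro-cubic transformation
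between a quadric threefold and $\PP^3$ \cite[Section 3.3]{LS}. To our
knowledge, five is the only index in which non-isomorphic partners were
known to be L-equivalent.

\subsection{Main results}

We treat the next three cases.

\begin{theorem}\label{thm:main}
Let $C$ be a genus one curve over a field $k$ of characteristic zero, and
suppose that $C$ carries a line bundle of degree $d\in\{7,8,9\}$. For
every integer $a$ prime to $d$,
\[
\LL\bigl([C]-[J^a(C)]\bigr)=0\quad\text{in }K_0(\Var_k).
\]
Consequently, a genus one curve of index at most nine is L-equivalent to
all of its Fourier--Mukai partners.
\end{theorem}

No generality assumption is made on $C$. We do not settle
Question~\ref{q:main} for curves of index ten or more.

The relation comes from a birational map between two Fano threefolds, each
of which has the class of $\PP^3$. Put
\[
a_d=\frac{d+2}{10-d}.
\]

\begin{theorem}\label{thm:link}
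Let $C$ and $d$ be as in Theorem~\ref{thm:main}. There are an embedding of
$C$ as a curve of degree $d$ in a smooth quintic del Pezzo threefold $V$,
and a diagram over $k$
\[
V\longleftarrow\Bl_CV=T\dashrightarrow T^+=\Bl_{C^+}V^+\longrightarrow V^+,
\]
with the following properties.
\begin{enumerate}[label=(\roman*)]
\item The map $T\dashrightarrow T^+$ is a flop or an isomorphism.
\item The threefold $V^+$ is the smooth Fano threefold of geometric Picard
number one described in Table~\ref{tab:links}.
\item The curve $C^+$ has degree $d$ and is isomorphic to $J^{a_d}(C)$.
\item One has $[V]=[V^+]=[\PP^3]$.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\centering
\caption{The three links}\label{tab:links}
\begin{tabular}{c l c c c}
\toprule
$d$ & $V^+$ & Fano index & $(-K_{V^+})^3$ & $C^+$\\
\midrule
$7$ & quadric & $3$ & $54$ & $J^3(C)$\\
$8$ & quintic del Pezzo threefold & $2$ & $40$ & $J^5(C)$\\
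$9$ & prime Fano threefold of genus $12$ & $1$ & $22$ & $J^{11}(C)$\\
\bottomrule
\end{tabular}
\end{table}

Over $\C$, links of this kind are classified numerically in \cite{CM}.
Their construction from K3 surfaces of Picard number two is the method of
\cite{BL,ACM}, which we follow. The new points are that every curve $C$
occurs as a center over its own field of definition, and that the second
center and the classes of the two threefolds can then be determined.

As in \cite{SZ}, the result passes from curves to elliptic surfaces. For an
elliptic surface $S\to B$ with generic fiber $S_\eta$, let $J^a(S)$ be the
relatively minimal model of $J^a(S_\eta)$.

\begin{corollary}\label{cor:surfaces}
Let $d\in\{7,8,9\}$, and let $a$ be prime to $d$.
\begin{enumerate}[label=(\roman*)]
\item Let $S\to B$ be a relatively minimal complex projective elliptic
surface without multiple fibers. If $S$ has a divisor of degree $d$ on the
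fibers, then $\LL([S]-[J^a(S)])=0$.
\item Let $S$ be a very general K3 surface with Picard lattice
$\left(\begin{smallmatrix}-2&d\\d&0\end{smallmatrix}\right)$. If
$a\not\equiv\pm1\pmod d$, then $S$ and $J^a(S)$ are L-equivalent K3
surfaces which are not isomorphic.
\end{enumerate}
\end{corollary}

\subsection{Contents}

Section~\ref{sec:background} collects facts on rank two bundles, extremal
contractions and flops. Section~\ref{sec:classes} computes the classes of
the threefolds in Table~\ref{tab:links}. Section~\ref{sec:embedding}
constructs the embedding of $C$, with a separate argument for each degree.
Section~\ref{sec:link} determines the link and finishes the proofs.

\subsection*{Conventions}

Genus one curves are smooth, projective and geometrically connected. The
data in Theorems~\ref{thm:main} and~\ref{thm:link} descend to a finitely
generated field, and the conclusions are preserved by field extension. We
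therefore assume that $k\subset\C$. A geometric property is one that holds
after base change to $\C$, and stability is always meant geometrically. For
a vector space $U$, the Grassmannians $\Gr(r,U)$ and $\Gr(U,r)$ parametrize
subspaces and quotients of dimension $r$, respectively. Degrees on a Fano
threefold of geometric Picard number one refer to the ample generator.
Throughout, $d\in\{7,8,9\}$ and $\Lambda$ is a line bundle of degree $d$ on
$C$.

\section{Background on genus one curves and birational geometry}
\label{sec:background}

This section fixes notation for torsors and extensions on $C$, and records
the properties of threefold contractions and flops that will be needed.

\subsection{Torsors and rank two bundles}

The class of $J^a(C)$ in $H^1(k,J^0(C))$ is $a$ times the class of $C$.
Hence there are isomorphisms of curves
\begin{equation}\label{eq:torsors}
J^b(J^a(C))\cong J^{ab}(C),\qquad
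J^{-a}(C)\cong J^a(C)\cong J^{a+d}(C).
\end{equation}
If $a$ is prime to $d$, then $C$ and $J^a(C)$ have points over the same
extensions of $k$. In particular, $J^a(C)$ also carries a line bundle of
degree $d$.

Fix a trivialization of $\omega_C$. Serre duality identifies
$H^0(\Lambda)^\vee$ with $\Ext^1(\Lambda,\cO_C)$, so a linear form
$\lambda$ on $H^0(\Lambda)$ defines an extension
\begin{equation}\label{eq:extension}
0\to\cO_C\to E_\lambda\to\Lambda\to0.
\end{equation}
A semistable rank two bundle $E$ with determinant $\Lambda$ is globally
generated and has $h^0(E)=d$. A general section vanishes nowhere, so $E$ is
of the form $E_\lambda$. If $d$ is odd, such a bundle exists over $\C$, is
stable, and is unique. If $d=8$, it is geometrically an extension of two
line bundles of degree four, and the general one is a direct sum of two
distinct line bundles \cite{Atiyah}.

For such a bundle $E$, define an alternating form on $H^0(E)$ by
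\[
b_\lambda(u,v)=\lambda(u\wedge v).
\]
The next lemma is standard; compare \cite{Bertram,Fisher}.

\begin{lemma}\label{lem:forms}
Let $E$ be a semistable rank two bundle with determinant $\Lambda$ on
$C_\C$.
\begin{enumerate}[label=(\roman*)]
\item The radical of $b_\lambda$ is isomorphic to $\Hom(E,E_\lambda)$.
\item If $E_\lambda$ has a quotient line bundle of degree at most three,
then $\lambda$ vanishes on $H^0(\Lambda(-Z))$ for some effective divisor
$Z$ of degree three.
\end{enumerate}
\end{lemma}

\begin{proof}
Tensor \eqref{eq:extension} with $E^\vee$. Since
$E^\vee\otimes\Lambda\cong E$ and $H^0(E^\vee)=0$, we obtain
\[
0\to\Hom(E,E_\lambda)\to H^0(E)\to H^1(E^\vee)\cong H^0(E)^\vee.
\]
The last map is cup product with $\lambda$, which is the map defined by
$b_\lambda$. This proves (i).

In (ii), the kernel of the quotient has degree at least $d-3>0$. It
therefore maps nontrivially to $\Lambda$, with image $\Lambda(-Z_0)$ for an
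effective divisor $Z_0$ of degree at most three. The pullback of
\eqref{eq:extension} to $\Lambda(-Z_0)$ splits, so $\lambda$ vanishes on
$H^0(\Lambda(-Z_0))$. Take any $Z\geq Z_0$ of degree three.
\end{proof}

\subsection{Extremal contractions and flops}

For a divisor $G$ on a smooth projective threefold $T$, put
\[
q(G)=-K_T\cdot G^2.
\]
We use Mori's classification in the following form.

\begin{proposition}[{\cite[Theorems 3.3 and 3.5]{Mori}}]\label{prop:mori}
Let $T$ be a smooth projective rational complex threefold of Picard number
two. The contraction of a $K_T$-negative extremal ray is one of the
following.
\begin{enumerate}[label=(\roman*)]
\item The blow-up of a smooth curve $\Gamma$ of genus $g$ in a smooth
threefold $W$. Its exceptional divisor $G$ satisfies $q(G)=2g-2$ and
$K_T^2\cdot G=-K_W\cdot\Gamma+2-2g$.
\item The contraction of a divisor $G$ to a point, with $q(G)=-2$.
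\item A conic bundle over $\PP^2$. The pullback $G$ of a line has $q(G)=2$.
\item A del Pezzo fibration over $\PP^1$. A fiber $G$ has $q(G)=0$ and
$1\leq K_T^2\cdot G\leq9$. If $K_T^2\cdot G=9$, then $T$ is a
$\PP^2$-bundle and $(-K_T)^3=54$.
\end{enumerate}
\end{proposition}

Now let $T$ be a smooth projective threefold over $k$ such that
$\Pic T=\Pic T_\C$ has rank two. Suppose that $-K_T$ is nef and big, and
that the morphism $\pi:T\to\overline T$ to the anticanonical model is small
and not an isomorphism. Let $B$ be the image of a $\pi$-ample divisor. Then
$T$ and its flop are
\begin{equation}\label{eq:flop}
T=\Proj_{\overline T}\bigoplus_{m\geq0}\cO(mB),\qquad
T^+=\Proj_{\overline T}\bigoplus_{m\geq0}\cO(-mB).
\end{equation}
The flop is smooth and projective by \cite[Theorem 2.4]{Kollar}, and
\eqref{eq:flop} shows that it is defined over $k$. Write $T^\circ$ for the
common complement of the exceptional curves in $T$ and $T^+$.

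\begin{lemma}\label{lem:flop}
In this situation, the following statements hold.
\begin{enumerate}[label=(\roman*)]
\item The identification $\Pic T=\Pic T^+$ preserves $q$ and the canonical
class.
\item One has $[T]=[T^+]$ in $K_0(\Var_k)$.
\item The maps from $H_3(T^\circ_\C,\Z)$ to $H_3(T_\C,\Z)/\mathrm{tors}$
and to $H_3(T^+_\C,\Z)/\mathrm{tors}$ are surjective and have the same
kernel.
\end{enumerate}
\end{lemma}

\begin{proof}
For large $m$, a general member of $|-mK_T|$ is contained in $T^\circ$.
This gives (i).

For (ii), we apply the local construction of \cite{Kollar} over the residue
field. Let $x\in\overline T$ be a closed point with one-dimensional fiber
and residue field $\kappa$. It is a Gorenstein terminal singularity, hence
a hypersurface double point. Weierstrass preparation gives
\[
\widehat\cO_{\overline T,x}\cong
\kappa[[w,y_1,y_2,y_3]]/(w^2-f(y_1,y_2,y_3)).
\]
Let $\iota$ be the $\kappa$-involution $w\mapsto-w$. The divisor
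$B+\iota^*B$ is pulled back from the regular quotient, so it is principal.
Thus $\iota$ interchanges the base changes of the two models
\eqref{eq:flop}, and their fibers over $x$ are isomorphic over $\kappa$.
Adding these fibers to $T^\circ$ proves (ii).

For (iii), work over $\C$ and let $Z=T\se\setminus T^\circ$. Duality gives an
exact sequence of mixed Hodge structures
\[
H^2(Z,\Z)(3)\to H_3(T^\circ,\Z)\to H_3(T,\Z)\to H^3(Z,\Z)(3)=0.
\]
The first group has weight $-4$, and $H_3(T)$ has weight $-3$. The kernel
in question therefore consists of the classes whose rational images lie in
$W_{-4}H_3(T^\circ,\Q)$. The same description applies to $T^+$.
\end{proof}

\section{Classes of Fano threefolds}
\label{sec:classes}

In this section we give conditions under which the threefolds of
Table~\ref{tab:links} have the class of $\PP^3$. We repeatedly use the
formula
\begin{equation}\label{eq:blowup}
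[\Bl_\Gamma W]=[W]+\LL[\Gamma]
\end{equation}
for a smooth curve $\Gamma$ in a smooth threefold $W$. We also use that a
smooth genus zero curve with a zero-cycle of odd degree is isomorphic to
$\PP^1$. The links in the last two proofs are classical; for their use over
non-closed fields, see \cite{KP}.

\begin{lemma}\label{lem:quadric}
Let $Q\subset\PP^4$ be a smooth quadric with a $k$-point. If $Q$ contains a
geometrically irreducible curve of odd degree, then $[Q]=[\PP^3]$.
\end{lemma}

\begin{proof}
The $k$-points of $Q$ are dense. Choose one, $x$, which is not on the curve
and whose tangent hyperplane does not contain the curve. The tangent
hyperplane section is a cone with vertex $x$ over a smooth conic $\Gamma$,
and its complement is $\bbA^3$. Thus $[Q]=1+\LL[\Gamma]+\LL^3$. The curve
cuts the cone in a zero-cycle of odd degree away from $x$. Projecting this
cycle to $\Gamma$ gives $\Gamma\cong\PP^1$.
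\end{proof}

\begin{lemma}\label{lem:v5}
Let $W$ be a smooth quintic del Pezzo threefold over $k$ whose ample
generator is defined over $k$. Then $W$ is $k$-rational and $[W]=[\PP^3]$.
\end{lemma}

\begin{proof}
Geometrically, the lines on $W$ are parametrized by $\PP^2$, and those with
normal bundle $\cO(1)\oplus\cO(-1)$ form a conic \cite{FN}. A
Severi--Brauer surface with a divisor of degree two is trivial. Hence $W$
contains a general line $\ell\cong\PP^1$ defined over $k$. Projection from
$\ell$ gives an isomorphism
\[
\Bl_\ell W\cong\Bl_\Gamma Q,
\]
where $Q\subset\PP^4$ is a smooth quadric and $\Gamma$ is a twisted cubic
\cite[Chapter 3]{IP}. Since $\Gamma$ has odd degree, $\Gamma\cong\PP^1$. In
particular $Q$ has a $k$-point, so $Q$ and $W$ are $k$-rational. Finally,
\eqref{eq:blowup} and Lemma~\ref{lem:quadric} give $[W]=[Q]=[\PP^3]$.
\end{proof}

\begin{lemma}\label{lem:v22}
Let $W$ be a smooth prime Fano threefold of genus $12$ over $k$. If $W$ is
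$k$-rational and contains a curve of odd degree, then $[W]=[\PP^3]$.
\end{lemma}

\begin{proof}
Put $H=-K_W$, and let $F$ be the exceptional divisor of the blow-up
$\widetilde W$ of a point $x$. Takeuchi proves that, for sufficiently
general $x$, the divisor $-K_{\widetilde W}=H-2F$ defines a small
contraction. He also proves that, on the flop $\widetilde W^+$, the system
$|H-3F|$ defines the blow-up of $\PP^3$ along a smooth genus zero curve
$\Gamma$ of degree six; see \cite{Takeuchi} and \cite[Theorem 4.5.8]{IP}.
Since $W(k)$ is dense, we may take $x\in W(k)$ outside the given curve. The
construction is then defined over $k$, and Lemma~\ref{lem:flop} gives
\[
[W]+\LL+\LL^2=[\PP^3]+\LL[\Gamma].
\]

It remains to show that $\Gamma\cong\PP^1$. The exceptional divisor over
$\Gamma$ has class
\[
G=4(H-3F)-(H-2F)=3H-10F.
\]
It has odd intersection number with the preimage in $\widetilde W$ of the
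given curve. By the moving lemma, this preimage is rationally equivalent to
a one-cycle over $k$ that avoids the flopping curves and meets $G$
properly. The intersection is a zero-cycle of odd degree on
$G\subset\widetilde W^+$, and its image is a zero-cycle of odd degree on
$\Gamma$.
\end{proof}

\section{Genus one curves on quintic del Pezzo threefolds}
\label{sec:embedding}

In this section we embed $C$ in a quintic del Pezzo threefold so that the
blow-up has a small anticanonical morphism. We first find such an embedding
over $\C$. In each degree, we then place it in an irreducible family over
$k$ whose $k$-points are dense.

\subsection{Good pairs}

Let $U$ be a vector space of dimension five. A subspace
$A\subset\wedge^2U$ of dimension three defines a linear section
\[
V_A\subset\Gr(U,2)\cap\PP^6
\]
of codimension three in the Pl\"ucker embedding. A hyperplane
$\omega\in\wedge^2U$ is tangent to the Grassmannian only if $\omega$ is
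decomposable. Thus, if $A$ contains no nonzero decomposable vector over
$\C$, then $V_A$ is a smooth quintic del Pezzo threefold. In that case
\[
\Pic(V_A)_\C=\Z H,\qquad -K_{V_A}=2H,\qquad H^3=5,\qquad b_3(V_A)=0,
\]
where $H$ is the hyperplane class.

\begin{definition}\label{def:good}
Let $E$ be a rank two bundle on $C$ with determinant $\Lambda$, and let
$U\subset H^0(E)$ have dimension five. Put
\[
A=\ker\bigl(\wedge^2U\to H^0(\Lambda)\bigr).
\]
The pair $(E,U)$ is \emph{good} if the following conditions hold
geometrically.
\begin{enumerate}[label=(\roman*)]
\item The space $A$ has dimension three and contains no nonzero
decomposable vector.
\item The space $U$ generates $E$, and the resulting morphism $C\to V_A$ is
a closed embedding.
\item The anticanonical system of $T=\Bl_CV_A$ is base point free and big,
and contracts no divisor.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:open}
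In a family of pairs $(E,U)$ in which $h^0(E)$ is constant and
$\dim A\geq3$ everywhere, the good pairs form an open subset.
\end{lemma}

\begin{proof}
Conditions (i) and (ii) are open. Where they hold, the blow-ups form a
smooth projective family. At a good pair, Kawamata--Viehweg vanishing gives
$H^i(T,-K_T)=0$ for $i>0$. Anticanonical sections therefore extend to
nearby fibers and define a relative morphism. The locus where this morphism
is not quasi-finite is closed, and it has dimension at most one on the
given fiber. By semicontinuity the same holds on nearby fibers.
\end{proof}

The aim of the section is the following statement.

\begin{proposition}\label{prop:good}
There is a good pair $(E,U)$ on $C$ defined over $k$.
\end{proposition}

\subsection{The K3 method}

We work over $\C$ in this subsection. Let $N_d$ be the lattice with basis
$h,f$ and
\[
h^2=10,\qquad h\cdot f=d,\qquad f^2=0.
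\]
Then
\begin{equation}\label{eq:lattice}
(xh+yf)^2=2x(5x+dy).
\end{equation}

\begin{lemma}\label{lem:lattice}
The lattice $N_d$ contains no vector of square $\pm2$. Its primitive
isotropic vectors are $\pm f$ and $\pm(dh-5f)$. If $v\neq0$ and
$v^2\geq0$, then $|h\cdot v|\geq7$.
\end{lemma}

\begin{proof}
A vector of square $\pm2$ would have $x=\pm1$ and $|dy|\in\{4,6\}$, which
is impossible. The second assertion follows from \eqref{eq:lattice} and
$\gcd(d,5)=1$. For the third, note that
$(h\cdot v)^2=10v^2+d^2y^2$. If $y\neq0$, this is at least $d^2$. If $y=0$,
then $|h\cdot v|\geq10$.
\end{proof}

We use the general theory of K3 surfaces as presented in \cite{Huybrechts}.
An even lattice of signature $(1,1)$ is the Picard lattice of the very
general member of an $18$-dimensional family of K3 surfaces. If the lattice
has an isotropic vector, these surfaces are elliptic.

\begin{lemma}\label{lem:jacobian}
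Let $S\to\PP^1$ be a very general member of such a family. Then the
singular fibers are nodal, and no nontrivial automorphism of $\PP^1$
preserves the $j$-function. In particular, every complex genus one curve is
isomorphic to a smooth fiber.
\end{lemma}

\begin{proof}
The Jacobian fibration of $S$ is a K3 surface with the same fibers, and its
rational transcendental lattice is Hodge isometric to that of $S$
\cite[Chapters 11 and 16]{Huybrechts}. The first two assertions hold for a
general Weierstrass K3 surface. For the second, note that such an
automorphism must preserve the eight zeros of $g_2$, which are general
points. The Weierstrass K3 surfaces for which one of the assertions fails
thus depend on at most $17$ moduli. There are only countably many rational
isometries, so these surfaces cannot account for the period of a very
general $S$.

The $j$-function is now nonconstant, with poles exactly at the singular
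fibers. It therefore takes every finite value at a smooth fiber.
\end{proof}

Fix a very general K3 surface $S$ with $\Pic S=N_d$. It contains no
$(-2)$-curve. We may assume that $h$ is ample, and then $|f|$ is an
elliptic pencil. By Lemma~\ref{lem:lattice},
\begin{equation}\label{eq:seven}
\text{every curve on $S$ has degree at least seven with respect to $h$.}
\end{equation}
By Lemma~\ref{lem:jacobian}, we may identify $C_\C$ with a member of $|f|$.
Any two line bundles of degree $d$ on $C_\C$ differ by a translation, so we
may also assume that $h|_C=\Lambda$.

\begin{lemma}\label{lem:mukai}
The system $|h|$ embeds $S$ as a quadric section of a smooth quintic del
Pezzo threefold $V_A$.
\end{lemma}

\begin{proof}
By \eqref{eq:seven}, the class $h$ is very ample and is not a sum of two
nonzero effective classes. In particular, $(S,h)$ is Brill--Noether
general. By Mukai's theorem, $S$ is then a dimensionally transverse
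intersection of the cone over $\Gr(U,2)$ with a linear space $\PP^6$ and a
quadric not passing through the vertex \cite{Mukai}; see also
\cite[Section 2]{DK}. Let $\cE$ be the pullback to $S$ of the universal
quotient bundle, and put
\[
A=\ker\bigl(\wedge^2U\to H^0(S,h)\bigr).
\]
The dimension of $A$ is four if $\PP^6$ contains the vertex, and three
otherwise. In both cases, $A$ cuts out a linear section of $\Gr(U,2)$ of
the expected dimension.

The map $U\to H^0(\cE)$ is injective. Indeed, an element $u\neq0$ of its
kernel would give $A=u\wedge U$, which cuts out a four-dimensional
Grassmannian.

Suppose that $A$ contains a nonzero decomposable vector $u_1\wedge u_2$.
The two sections then lie in a saturated line subsheaf of $\cE$, and we have
\[
0\to\cO_S(F)\to\cE\to\mathcal I_Z(h-F)\to0,
\]
with $Z$ finite and $F$ effective and nonzero. The last term is globally
generated, so $h-F$ is effective and hence zero. It follows that $Z$ is
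empty. A four-dimensional subspace $U'\subset U$ therefore maps into
$H^0(\cO_S(F))$. This gives $\wedge^2U'\subset A$, contradicting
$\dim A\leq4$.

The decomposable vectors have codimension three in $\wedge^2U$. Hence
$\dim A=3$, the threefold $V_A$ is smooth, and $S$ is a quadric section of
it.
\end{proof}

\begin{proposition}\label{prop:complex}
Put $E=\cE|_C$. Then $(E,U)$ is a good pair on $C_\C$, and $E$ is
semistable. Let $P\subset H^0(\Lambda)^\vee$ be the annihilator of the
image of $\wedge^2U$. Then $\dim P=d-7$, and for $0\neq\lambda\in P$ every
quotient line bundle of $E_\lambda$ has degree at least four.
\end{proposition}

\begin{proof}
The zero locus on $V_A$ of a nonzero $u\in U$ is a linear section of the
quadric $\Gr(U/u,2)$ of codimension at most three. Since $V_A$ contains no
surface of degree at most two, this locus is a conic. By \eqref{eq:seven},
it meets $S$ in a scheme of length four. Consequently,
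\begin{equation}\label{eq:four}
\text{a nonzero element of $U$ has at most four zeros on $C$.}
\end{equation}
In particular, $U\to H^0(E)$ is injective. The class $h-f$ has degree
$10-d\leq3$, so it is not effective and $C$ spans $\PP^6$. Hence the kernel
of $\wedge^2U\to H^0(\Lambda)$ is $A$, and $\dim P=d-7$. Conditions (i) and
(ii) of Definition~\ref{def:good} follow.

The strict transform of $S$ in $T=\Bl_CV_A$ is an anticanonical divisor
isomorphic to $S$. Restriction gives an isomorphism $\Pic T\to\Pic S$ which
sends $-K_T$ to $2h-f$. This class has square $40-4d>0$ and positive
degree. Since $S$ has no $(-2)$-curves, it is ample and base point free
\cite[Chapter 2]{Huybrechts}. As $H^1(T,\cO_T)=0$, the system $|-K_T|$ is
base point free and big. A contracted divisor would meet $S$ in a divisor
of degree zero with respect to $2h-f$. Its class would then vanish in
$\Pic S$, which is impossible. This proves condition (iii).

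Suppose that $E$ is unstable. There is then a sequence
\[
0\to L\to E\to M\to0
\]
of vector bundles with $\deg M<d/2$. If $\deg M\leq3$, then $h^0(M)\leq3$.
Two independent elements of $U$ therefore lie in $H^0(L)$, and their wedge
product lies in $A$. This is excluded. Otherwise $d=9$ and $\deg M=4$. In
this case a nonzero element of $U$ lies in $H^0(L)$ and has five zeros,
contrary to \eqref{eq:four}.

Finally, suppose that $0\neq\lambda\in P$ and that $E_\lambda$ has a
quotient line bundle of degree at most three. By Lemma~\ref{lem:forms},
$\lambda$ factors through $H^0(\Lambda|_Z)$ for a divisor $Z$ of degree
three. Since $\lambda$ vanishes on the linear forms of $\PP^6$, the scheme
$Z$ lies on a line. The surface $S$ is an intersection of quadrics, so it
contains this line. This contradicts \eqref{eq:seven}.
\end{proof}

We now prove Proposition~\ref{prop:good}. In each degree we construct a
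geometrically irreducible $k$-variety $\cP$ with dense $k$-points. It
parametrizes pairs with $\dim A\geq3$, and it has a good complex point.
Lemma~\ref{lem:open} then provides a good $k$-point.

We write $(E,U)$ and $P$ for the data of Proposition~\ref{prop:complex}.
Note that $U$ is isotropic for $b_\lambda$ whenever $\lambda\in P$. For odd
$d$, a general $\mu\in H^0(C,\Lambda)^\vee$ defined over $k$ gives a stable
bundle $E_\mu$, and $E\cong(E_\mu)_\C$ by uniqueness. In these degrees we
may thus regard $E$ as a bundle over $k$.

\subsection{The case \texorpdfstring{$d=7$}{d=7}}

Take $\cP=\Gr(5,H^0(E))$. The inequality $\dim A\geq3$ holds everywhere
because $h^0(\Lambda)=7$. Proposition~\ref{prop:complex} supplies a good
complex point.

\subsection{The case \texorpdfstring{$d=8$}{d=8}}

Let $\Omega\subset H^0(\Lambda)^\vee$ be the nonempty open set of forms
$\lambda$ for which $E_\lambda$ is geometrically a sum of two distinct line
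bundles of degree four. For $\lambda\in\Omega$, Lemma~\ref{lem:forms} shows
that $b_\lambda$ has a two-dimensional radical on $H^0(E_\lambda)$. Its
five-dimensional isotropic subspaces form the Lagrangian Grassmannian of a
six-dimensional symplectic space.

Let $\cP\to\Omega$ be the resulting bundle of Lagrangian Grassmannians. It
is geometrically irreducible. Its $k$-points are dense, since every
symplectic space over $k$ is split. At each point of $\cP$, the image of
$\wedge^2U$ lies in $\ker\lambda$, so $\dim A\geq3$.

\begin{lemma}\label{lem:eight}
The variety $\cP$ has a good complex point.
\end{lemma}

\begin{proof}
Let $\lambda$ span $P$. By Proposition~\ref{prop:complex}, both $E$ and
$E_\lambda$ are semistable. The form $b_\lambda$ on the eight-dimensional
space $H^0(E)$ has a five-dimensional isotropic subspace, so it is
degenerate. Hence $\Hom(E,E_\lambda)\neq0$, and the two bundles have the
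same Jordan--H\"older factors. If these factors are distinct, then
$E\cong E_\lambda$ and $(\lambda,U)$ is the required point.

Otherwise, $E$ is an extension of $L$ by $L$, where $L^{\otimes2}\cong\Lambda$.
The stack of rank two bundles with determinant $\Lambda$ is irreducible. We
can therefore choose a family $E_t$ with this determinant over a smooth
pointed curve $(B,0)$, such that $E_0=E$ and $E_t$ is a sum of two distinct
line bundles of degree four for $t\neq0$. Consider the scheme $I$ of
triples $(t,[\lambda'],U')$ such that $E_{\lambda'}$ is semistable and
$U'\subset H^0(E_t)$ is a five-dimensional isotropic subspace for
$b_{\lambda'}$. Locally, $I$ is cut out by ten equations in a smooth
variety of dimension $1+7+15$. Each of its components thus has dimension at
least $13$.

We claim that the fiber of $I$ over $0$ has dimension at most $12$. On this
fiber, $E_{\lambda'}$ is an extension of $L$ by $L$. This restricts
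$[\lambda']$ to a proper closed subset of the semistable locus in $\PP^7$.
The radical $\Hom(E,E_{\lambda'})$ has dimension two or four.

Where the radical has dimension two, $U'$ varies in a Lagrangian
Grassmannian of dimension six. This part has dimension at most $6+6$.

The radical has dimension four only if
$E\cong E_{\lambda'}\cong L^{\oplus2}$. In this case $[\lambda']$ is
determined by a pencil in $H^0(L)$, so it depends on at most four
parameters. The space $U'$ lies in one of the six-dimensional maximal
isotropic subspaces, which form a three-dimensional family. It therefore
depends on at most $3+5$ parameters. This part has dimension at most $4+8$,
and the claim follows.

The point $(0,[\lambda],U)$ is consequently a limit of points of $I$ with
$t\neq0$. By Lemma~\ref{lem:open}, one of these gives a good pair
$(E_t,U')$. The argument of the first paragraph shows that
$E_t\cong E_{\lambda'}$, so this pair defines a point of $\cP$.
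\end{proof}

\subsection{The case \texorpdfstring{$d=9$}{d=9}}

Let $\cP\subset\Gr(2,H^0(\Lambda)^\vee)$ be the open set of pencils $P'$
such that $b_\lambda$ has rank eight on $H^0(E)$ for every nonzero
$\lambda\in P'_\C$.

The Kronecker normal form of a skew pencil of constant rank eight on a
nine-dimensional space consists of a single block \cite{Thompson}. Its
radicals sweep out a rational normal quartic and span a five-dimensional
subspace $U_{P'}$, which is isotropic for the whole pencil. This is the
only common isotropic subspace of dimension five, because a maximal
isotropic subspace contains the radical. The pairs $(E,U_{P'})$ form a
family over $\cP$. The image of $\wedge^2U_{P'}$ is annihilated by $P'$, so
$\dim A\geq3$.

It remains to check that $P\in\cP(\C)$, for then $U=U_P$ is a good point.
Let $0\neq\lambda\in P$. By Proposition~\ref{prop:complex}, either
$E_\lambda$ is stable, or it is a sum $L_5\oplus L_4$ of line bundles of
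degrees five and four. In the first case $E_\lambda\cong E$. In the second
case, $E^\vee\otimes L_5$ and $E^\vee\otimes L_4$ are stable of degrees $1$
and $-1$. In both cases $\dim\Hom(E,E_\lambda)=1$, so $b_\lambda$ has rank
eight by Lemma~\ref{lem:forms}.

This completes the proof of Proposition~\ref{prop:good}.

\section{The Sarkisov link}
\label{sec:link}

In this section we determine the second extremal contraction of the blow-up
of a good pair and identify its center.

Fix a good pair over $k$. Put $V=V_A$ and $T=\Bl_CV$, and let $p:D\to C$ be
the exceptional divisor. The classes $H$ and $D$ form a basis of
$\Pic T=\Pic T_\C$, and
\[
H^3=5,\qquad H^2\cdot D=0,\qquad H\cdot D^2=-d,\qquad D^3=-2d.
\]
Since $-K_T=2H-D$, we obtain
\begin{equation}\label{eq:numerics}
q(xH+yD)=2x(5x+dy),\qquad K_T^2\cdot H=20-d,\qquad K_T^2\cdot D=2d.
\end{equation}
Thus $(\Pic T,q)$ is the lattice $N_d$, and $(-K_T)^3=40-4d$.

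Let $T^+$ be the flop of $T$. If $-K_T$ is ample, put $T^+=T^\circ=T$. In
either case, the nef cone of $T^+$ has a boundary ray different from those
of $H$ and $-K_T$. Let
\[
\sigma:T^+\to V^+
\]
be the corresponding $K_{T^+}$-negative extremal contraction. It is defined
over $k$, since all divisor classes are. We identify the Picard groups of
$T$ and $T^+$, and write $K$ for the canonical class. By
Lemma~\ref{lem:flop}, the formulas \eqref{eq:numerics} remain valid on
$T^+$, and $b_3(T^+)=b_3(T)=2$.

\subsection{The second contraction}

\begin{proposition}\label{prop:second}
The morphism $\sigma$ is the blow-up of a genus one curve $C^+$ of degree
$d$ in a smooth Fano threefold $V^+$ of geometric Picard number one. The
Fano index of $V^+$ is $10-d$, its ample generator is defined over $k$, and
\[
(-K_{V^+})^3=2(d+2)(10-d).
\]
A fiber $e$ of the exceptional divisor of $\sigma$ satisfies
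$D\cdot e=a_d$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:lattice}, the form $q$ does not represent $\pm2$. This
excludes cases (ii) and (iii) of Proposition~\ref{prop:mori}. The primitive
isotropic classes on which $K^2$ is nonnegative are $D$ and
\[
D'=dH-5D,
\]
with
\[
K^2\cdot D=2d\geq14,\qquad K^2\cdot D'=d(10-d)\in\{21,16,9\}.
\]
Case (iv) would therefore require $d=9$ and $(-K)^3=54$. But $(-K)^3=4$
when $d=9$.

Thus $\sigma$ is the blow-up of a smooth curve $C^+$ of some genus $g$ in a
smooth threefold $V^+$. This threefold has Picard number one and big
anticanonical class, so it is Fano. Let $D^+$ be the exceptional divisor.
We have $g\neq0$, because $q(D^+)=2g-2$ cannot equal $-2$. The equality
$2=b_3(V^+)+2g$ now gives
\[
g=1,\qquad b_3(V^+)=0.
\]

The class $D^+$ is isotropic, and it is primitive since $D^+\cdot e=-1$. It
is effective, so it equals $D$ or $D'$. If it were $D$, the pullback
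$-K+D^+$ of $-K_{V^+}$ would be $2H$, contrary to the choice of $\sigma$.
Hence $D^+=D'$ and
\[
\sigma^*(-K_{V^+})=(d+2)H-6D.
\]
The divisibility of this class is $\gcd(d+2,6)=10-d$, which is therefore
the Fano index. The primitive class is defined over $k$. Moreover,
\[
(-K_{V^+})^3=q\bigl((d+2)H-6D\bigr)=2(d+2)(10-d),
\]
and
\[
-K_{V^+}\cdot C^+=K^2\cdot D^+=d(10-d).
\]
So $C^+$ has degree $d$. Finally, the equations
\[
(2H-D)\cdot e=1,\qquad (dH-5D)\cdot e=-1
\]
give $H\cdot e=6/(10-d)$ and $D\cdot e=(d+2)/(10-d)$.
\end{proof}

The indices and degrees identify $V^+$ with the threefolds in
Table~\ref{tab:links} \cite{IP}.

\subsection{The second center}

We identify $C^+$ by intersecting the fibers of $D^+$ with $D$. This is an
instance of the comparison of torsors under intermediate Jacobians; see
\cite{BW} for the general theory and \cite{LS} for degree five.

\begin{proposition}\label{prop:center}
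There is an isomorphism $C^+\cong J^{a_d}(C)$ over $k$.
\end{proposition}

\begin{proof}
Write $e_y$ for the fiber of $D^+$ over $y\in C^+$. The flopped curves are
rational and $K$-trivial. Every rational curve in $D^+$ is a fiber, which
is $K$-negative, so no flopped curve lies in $D^+$. Also, $D^+$ is not the
strict transform of $D$. Hence there is a nonempty open subset
$C^+_0\subset C^+$ such that, for $y\in C_0^+$, the curve $e_y$ lies in
$T^\circ$ and meets $D$ properly. The divisor $p_*(D\cdot e_y)$ on $C$ has
degree $a_d$. Its class defines a $k$-morphism on $C^+_0$, which extends to
\[
\psi:C^+\to J^{a_d}(C).
\]

We compute $\psi_*$ on integral homology over $\C$, modulo torsion. Since
$b_3(V)=b_3(V^+)=0$, the blow-up formula gives isomorphisms
\[
H_1(C^+)\xrightarrow{\ \sim\ }H_3(T^+),\qquad
H_3(T)\xrightarrow{\ \sim\ }H_1(C).
\]
The first sends a loop to the union of the fibers $e_y$ over it. The second
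intersects a cycle with $D$ and then applies $p_*$. Lemma~\ref{lem:flop}
gives an isomorphism $H_3(T^+)\cong H_3(T)$ which is the identity on cycles
supported in $T^\circ$.

Every class in $H_1(C^+)$ is represented by a loop in $C_0^+$, and the
union of the fibers over this loop lies in $T^\circ$. The composite of the
three isomorphisms sends the loop to the one-cycle traced on $C$ by the
divisors $p_*(D\cdot e_y)$. This is its image under $\psi_*$, once
$H_1(J^{a_d}(C))$ is identified with $H_1(C)$. Thus $\psi_*$ is an
isomorphism. A morphism of genus one curves with this property has degree
one, so $\psi$ is an isomorphism.
\end{proof}

\subsection*{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:link}]
Propositions~\ref{prop:good}, \ref{prop:second} and~\ref{prop:center} give
the diagram and assertions (i)--(iii). By Lemma~\ref{lem:v5}, the threefold
$V$ is $k$-rational and $[V]=[\PP^3]$. Hence $V^+$ is $k$-rational as well.
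If $d=7$ or $d=9$, it contains the curve $C^+$ of odd degree, and
Lemma~\ref{lem:quadric} or Lemma~\ref{lem:v22} gives $[V^+]=[\PP^3]$. If
$d=8$, the same equality follows from Lemma~\ref{lem:v5}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:link}, Lemma~\ref{lem:flop} and \eqref{eq:blowup} give
\[
[\PP^3]+\LL[C]=[T]=[T^+]=[\PP^3]+\LL[J^{a_d}(C)].
\]
The curve $J^{a_d}(C)$ again carries a line bundle of degree $d$. We may
therefore iterate, and \eqref{eq:torsors} gives
\[
\LL[C]=\LL[J^a(C)]\qquad\text{whenever }a\equiv\pm a_d^{\,i}\pmod d,\quad i\geq0.
\]
The classes of $a_7=3$, $a_8=5$ and $a_9=11$ generate the groups
$(\Z/d)^\times/\{\pm1\}$, which have orders $3$, $2$ and $3$. This proves
the first assertion.

For the second assertion, the corresponding group is trivial in index $1$,
$2$, $3$, $4$ and $6$. The case of index five is the theorem of \cite{SZ}.
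\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:surfaces}]
Apply Theorem~\ref{thm:main} to the generic fiber. The resulting relation
over $\C(B)$ involves finitely many varieties and isomorphisms, so it
spreads out over a nonempty open subset $B_0\subset B$. Thus
\[
\LL\bigl([S|_{B_0}]-[J^a(S)|_{B_0}]\bigr)=0\quad\text{in }K_0(\Var_\C).
\]
Since $S$ has no multiple fibers, both $S$ and $J^a(S)$ have sections
\'etale locally on $B$. Both are therefore locally isomorphic to the
Jacobian fibration, and their fibers over $B\setminus B_0$ are isomorphic.
This proves (i).

In (ii), the nef cone of $S$ has one boundary ray orthogonal to a
$(-2)$-curve and one isotropic boundary ray. Hence $S$ has exactly one
elliptic fibration. The reflection in the $(-2)$-class exchanges the two
isotropic lines of the lattice, so the generic fiber has index $d$. The
surface $J^a(S)$ is again a K3 surface \cite[Chapters 11 and
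16]{Huybrechts}, and it is L-equivalent to $S$ by (i).

An isomorphism $S\cong J^a(S)$ would respect the elliptic fibrations. By
Lemma~\ref{lem:jacobian}, it would induce the identity on $\PP^1$, and
hence an isomorphism of the generic fibers. Their Jacobian has nonconstant
$j$-invariant, so its only automorphisms are $\pm1$. The class $\alpha$ of
the torsor $S_\eta$ would therefore satisfy $a\alpha=\pm\alpha$. By Tsen's
theorem, the order of $\alpha$ equals the index $d$. This forces
$a\equiv\pm1\pmod d$.
\end{proof}

\begin{thebibliography}{AKW17}

\bibitem[AKW17]{AKW}
B.~Antieau, D.~Krashen, and M.~Ward,
\emph{Derived categories of torsors for abelian schemes},
Adv. Math. \textbf{306} (2017).

\bibitem[ACM17]{ACM}
M.~Arap, J.~Cutrone, and N.~Marshburn,
\emph{On the existence of certain weak Fano threefolds of Picard number two},
Math. Scand. \textbf{120} (2017).

\bibitem[Ati57]{Atiyah}
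M.~F.~Atiyah,
\emph{Vector bundles over an elliptic curve},
Proc. London Math. Soc. (3) \textbf{7} (1957).

\bibitem[BW23]{BW}
O.~Benoist and O.~Wittenberg,
\emph{Intermediate Jacobians and rationality over arbitrary fields},
Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{56} (2023).

\bibitem[Ber92]{Bertram}
A.~Bertram,
\emph{Moduli of rank-2 vector bundles, theta divisors, and the geometry of curves in projective space},
J. Differential Geom. \textbf{35} (1992).

\bibitem[BL12]{BL}
J.~Blanc and S.~Lamy,
\emph{Weak Fano threefolds obtained by blowing-up a space curve and construction of Sarkisov links},
Proc. London Math. Soc. (3) \textbf{105} (2012).

\bibitem[Bor18]{Borisov}
L.~Borisov,
\emph{The class of the affine line is a zero divisor in the Grothendieck ring},
J. Algebraic Geom. \textbf{27} (2018).

\bibitem[CM13]{CM}
J.~Cutrone and N.~Marshburn,
\emph{Towards the classification of weak Fano threefolds with $\rho=2$},
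Cent. Eur. J. Math. \textbf{11} (2013).

\bibitem[DK18]{DK}
O.~Debarre and A.~Kuznetsov,
\emph{Gushel--Mukai varieties: classification and birationalities},
Algebr. Geom. \textbf{5} (2018).

\bibitem[Efi18]{Efimov}
A.~I.~Efimov,
\emph{Some remarks on L-equivalence of algebraic varieties},
Selecta Math. (N.S.) \textbf{24} (2018).

\bibitem[Fis10]{Fisher}
T.~Fisher,
\emph{Pfaffian presentations of elliptic normal curves},
Trans. Amer. Math. Soc. \textbf{362} (2010).

\bibitem[FN89]{FN}
M.~Furushima and N.~Nakayama,
\emph{The family of lines on the Fano threefold $V_5$},
Nagoya Math. J. \textbf{116} (1989).

\bibitem[HL18]{HL}
B.~Hassett and K.-W.~Lai,
\emph{Cremona transformations and derived equivalences of K3 surfaces},
Compos. Math. \textbf{154} (2018).

\bibitem[Huy16]{Huybrechts}
D.~Huybrechts,
\emph{Lectures on K3 surfaces},
Cambridge University Press, 2016.

\bibitem[IP99]{IP}
V.~A.~Iskovskikh and Yu.~G.~Prokhorov,
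\emph{Fano varieties},
Encyclopaedia Math. Sci., vol.~47, Springer, 1999.

\bibitem[Kol89]{Kollar}
J.~Koll\'ar,
\emph{Flops},
Nagoya Math. J. \textbf{113} (1989).

\bibitem[KP23]{KP}
A.~Kuznetsov and Yu.~Prokhorov,
\emph{Rationality of Fano threefolds over non-closed fields},
Amer. J. Math. \textbf{145} (2023).

\bibitem[KS18]{KS}
A.~Kuznetsov and E.~Shinder,
\emph{Grothendieck ring of varieties, D- and L-equivalence, and families of quadrics},
Selecta Math. (N.S.) \textbf{24} (2018).

\bibitem[LS24]{LS}
H.-Y.~Lin and E.~Shinder,
\emph{Motivic invariants of birational maps},
Ann. of Math. (2) \textbf{199} (2024); arXiv:2207.07389.

\bibitem[Mei25]{Meinsma}
R.~Meinsma,
\emph{Counterexamples to the Kuznetsov--Shinder L-equivalence conjecture},
arXiv:2503.21511.

\bibitem[Mor82]{Mori}
S.~Mori,
\emph{Threefolds whose canonical bundles are not numerically effective},
Ann. of Math. (2) \textbf{116} (1982).

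\bibitem[Muk02]{Mukai}
S.~Mukai,
\emph{New developments in the theory of Fano threefolds: vector bundle method and moduli problems},
Sugaku Expositions \textbf{15} (2002).

\bibitem[SZ20]{SZ}
E.~Shinder and Z.~Zhang,
\emph{L-equivalence for degree five elliptic curves, elliptic fibrations and K3 surfaces},
Bull. Lond. Math. Soc. \textbf{52} (2020); arXiv:1907.01335.

\bibitem[Tak89]{Takeuchi}
K.~Takeuchi,
\emph{Some birational maps of Fano 3-folds},
Compositio Math. \textbf{71} (1989).

\bibitem[Tho91]{Thompson}
R.~C.~Thompson,
\emph{Pencils of complex and real symmetric and skew matrices},
Linear Algebra Appl. \textbf{147} (1991).

\end{thebibliography}

\end{document}
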